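# The sharp $L^1$ Sobolev inequality for the fractional gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant and all extremals in the Sobolev inequality $\|u\|_{L^{N/(N-s)}}\le C\|D^su\|_{L^1}$ for the Riesz fractional gradient, for every $N\ge2$ and every $s\in(0,1)$. The extremals are the multiples of $(-\Delta)^{(1-s)/2}\chi_B$, where $B$ is a ball. The main step reduces the problem to a comparison between classical and fractional perimeters.

## 1 Introduction and Main Results

Federer and Fleming [3] and Maz'ya [9] showed in 1960 that the Sobolev inequality in $L^1$ is the analytic form of the isoperimetric inequality, and that its extremals are characteristic functions of balls. We prove the corresponding theorem for the fractional gradient of Shieh and Spector [12].

Throughout, $N\ge2$, $s\in(0,1)$, $q:=N/(N-s)$, and functions are real-valued. We write $B$ for the unit ball, $P$ for the perimeter, and $I_\sigma=(-\Delta)^{-\sigma/2}$ for the Riesz potential.

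**Definition 1.1.** If $u\in L^q(\mathbb R^N)$, then $I_{1-s}u\in L^{N/(N-1)}(\mathbb R^N)$, and the *fractional gradient* of $u$ is the distribution $D^su:=D(I_{1-s}u)$.

Shieh and Spector proved that $\|u\|_{L^{Np/(N-sp)}}\le C\|D^su\|_{L^p}$ for $1<p<N/s$. Their argument uses the boundedness of the Riesz transforms and does not reach $p=1$. That case was obtained by Schikorra, Spector and Van Schaftingen [11]. Spector [13] strengthened it on the Lorentz scale, and Comi and Stefani [2] extended it to functions of bounded fractional variation.

To our knowledge, the best constant was known only for $p=2$, where it follows from Lieb's theorem [5]. For the Gagliardo seminorm at $p=1$ the sharp inequality follows by rearrangement, see Frank and Seiringer [4]. For $D^s$, however, the coarea formula fails [2], and so does the Pólya–Szegő inequality [14].

Our extremal is $U_s:=(-\Delta)^{(1-s)/2}\chi_B$. With $\sigma=1-s$ and $F={}_2F_1$,

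$$
U_s(x)=\frac{2^\sigma\Gamma(\frac{N+\sigma}2)}{\Gamma(\frac N2)\Gamma(1-\frac\sigma2)}\times
\begin{cases}
F(\frac{N+\sigma}2,\frac\sigma2;\frac N2;|x|^2),&|x|<1,\\[2pt]
-\frac\sigma N|x|^{-N-\sigma}F(\frac{N+\sigma}2,1+\frac\sigma2;\frac N2+1;|x|^{-2}),&|x|>1.
\end{cases}\tag{1}
$$

It changes sign and is unbounded on both sides of the unit sphere.

**Theorem 1.2** (Sharp Fractional Sobolev Inequality). *If $u\in L^q(\mathbb R^N)$ and $D^su$ is a finite measure, then*

$$
\|u\|_{L^q}\le S_{N,s}\,|D^su|(\mathbb R^N),\qquad S_{N,s}:=\frac{\|U_s\|_{L^q}}{P(B)}.
$$

*Equality holds if and only if $u(x)=c\,U_s((x-x_0)/r)$ for some $c\in\mathbb R$, $x_0\in\mathbb R^N$ and $r>0$. The constant is also best possible on $C_c^\infty(\mathbb R^N)$.*

This follows from an isoperimetric inequality with a remainder.

**Theorem 1.3** (Isoperimetric Form). *There is $\kappa=\kappa(N,s)<1$ such that every set $E$ of finite perimeter with $|E|=|B|$ satisfies*

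$$
\|(-\Delta)^{(1-s)/2}\chi_E\|_{L^q}^q\le\|U_s\|_{L^q}^q\Big(1+\kappa q\,\frac{P(E)-P(B)}{P(B)}\Big).
$$

By duality we obtain the optimal bound for the fractional divergence equation.

**Corollary 1.4.** *For every $f\in L^{N/s}(\mathbb R^N)$ there is a vector field $X$ with $\|X\|_{L^\infty}\le S_{N,s}\|f\|_{L^{N/s}}$ and $\int X\cdot D^su=-\int fu$ for all $u\in C_c^\infty(\mathbb R^N)$. No smaller constant has this property.*

The closest earlier work concerns the $L^1$ norm of $(-\Delta)^{\sigma/2}\chi_E$, which is a multiple of the fractional perimeter. Maz'ya asked for its largest value when $P(E)$ is given. Balls were recently shown to be optimal, by Lin, Yang, Yang, Yuan and Zhang [7] in the plane and in [15, 16] in all dimensions. The fractional perimeter is an average of one-dimensional quantities, so it can be studied line by line. The $L^q$ norm has no such structure.

Our new step, Theorem 4.1, overcomes this. We compare each point $x$ with the point at which the fractional Laplacian of $\chi_B$ takes the value $(-\Delta)^{\sigma/2}\chi_E(x)$. This gives a pointwise bound for $|(-\Delta)^{\sigma/2}\chi_E|^q$ by a convex functional of the heat flow of $\chi_E$, with equality for the ball. After integration, one part of the functional is controlled by Riesz's rearrangement inequality and the rest by fractional perimeters.

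Section 2 fixes notation and collects facts about the ball. Section 3 treats the fractional perimeter, and Section 4 contains the nonlinear reduction. Section 5 shows that the resulting constant is small enough for all $N$ and $s$. The results above are deduced in Section 6.

## 2 Preliminaries

We use the following parameters, all of which lie in $(0,1)$:

$$
\sigma=1-s,\qquad\varepsilon=q-1,\qquad\gamma=\sigma\varepsilon,\qquad\alpha=\sigma+\gamma=\sigma q,\qquad a=1-\alpha .
$$

They satisfy

$$
a=(N-1)\varepsilon,\quad N-\alpha=(N-1)q,\quad s=a+\gamma,\quad\frac\varepsilon q=\frac sN,\quad\frac\gamma s=\frac\alpha N .
$$

For $p>-1$ put

$$
M(p):=\fint_{S^{N-1}}|\theta_1|^p\,d\theta=\frac{\Gamma(\frac{1+p}2)\Gamma(\frac N2)}{\sqrt\pi\,\Gamma(\frac{N+p}2)},\qquad z_p:=\frac{2^p\Gamma(\frac{1+p}2)}{\sqrt\pi},\qquad c_p:=\frac p{z_p}.
$$

For $0<p<1$ define

$$
H^p_E(x):=c_p\int_0^\infty(\chi_E-e^{t\Delta}\chi_E)(x)\,\frac{dt}{t^{1+p/2}}
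=\frac{2p}{M(p)}\fint_{S^{N-1}}\int_0^\infty\frac{\chi_E(x)-\chi_E(x+r\theta)}{r^{1+p}}\,dr\,d\theta .\tag{2}
$$

This is a positive multiple of $(-\Delta)^{p/2}\chi_E$. For a half-space it equals $\pm\operatorname{dist}(x,\partial E)^{-p}$. We set

$$
\mathcal F(E):=\int_{\mathbb R^N}|H_E^\sigma|^q,\qquad
e_E(t):=\int_E(1-e^{t\Delta}\chi_E),\qquad
P_p(E):=\int_EH_E^p=c_p\int_0^\infty e_E(t)\,\frac{dt}{t^{1+p/2}} .
$$

Since $e_E(t)\le\min\{|E|,C\sqrt t\,P(E)\}$, the fractional perimeter $P_p(E)$ is finite when $|E|$ and $P(E)$ are.

**Lemma 2.1.** *Let $|E|=|B|$. Then $e_E\ge e_B$ and $e^{t\Delta}\chi_E\le e^{t\Delta}\chi_B(0)$. Moreover, $\int\phi(e^{t\Delta}\chi_E)\le\int\phi(e^{t\Delta}\chi_B)$ for every convex Lipschitz $\phi:[0,1]\to\mathbb R$ with $\phi(0)=0$.*

*Proof.* Riesz's inequality [6, Theorem 3.7] gives $\int_Ae^{t\Delta}\chi_E\le\int_{A^*}e^{t\Delta}\chi_B$, where $A^*$ is the centred ball of volume $|A|$. This proves the first two claims, and the third for $\phi(w)=(w-c)_+$. A general $\phi$ is a linear function plus a positive mixture of these. □

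For the ball we write $r=|x|$, $d=|1-r|$, $H(r)=H_B^\sigma(x)$ and $w_t(r)=e^{t\Delta}\chi_B(x)$. The mean of $|x-y|^{-N-\sigma}$ over $|y|=\rho$ is

$$
\max(r,\rho)^{-N-\sigma}F\Big(\tfrac{N+\sigma}2,1+\tfrac\sigma2;\tfrac N2;\tfrac{\min(r,\rho)^2}{\max(r,\rho)^2}\Big).
$$

Termwise integration gives (1), and shows that $H$ is $2/M(\sigma)$ times the expression following the brace in (1).

**Lemma 2.2.**

(a) *As $r\to1^\mp$, we have $H_B^p=\pm d^{-p}+2^{-p}M(-p)/M(p)+o(1)$.*

(b) *For $r\neq1$ we have $|H(r)|\le d^{-\sigma}+h$, where*

$$
h:=\frac{\max\{2^{-\sigma}M(-\sigma),\,2-M(\sigma)\}}{M(\sigma)} .
$$

(c) *For fixed $r>0$, the function $-w_t'(r)$ is $t^{-1/2}e^{-d^2/4t}$ times a positive decreasing function of $t$.*

(d) *For $r>1$ we have $|H(r)|\le\frac{2\sigma}{NM(\sigma)}\,r^{-N-\sigma}(1-r^{-2})^{-1-\sigma/2}$.*

*Proof.* (a) Let $\Pi=\{y_1<1\}$ and $x=re_1$. The difference $H_B^p(x)-H_\Pi^p(x)$ is a constant times $\int_{\Pi\setminus B}|x-y|^{-N-p}dy$. On $\Pi\setminus B$ we have $|x-y|^2\ge\min(r,1)|e_1-y|^2$, so dominated convergence applies. The limit is computed in polar coordinates about $e_1$.

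(b) For $r>1$, the inclusion $B\subset\Pi$ gives $|H|\le d^{-\sigma}$. For $r<1$, Euler's transformation gives

$$
\sigma^{-1}d^{1+\sigma}H'(r)=c\,r(1+r)^{-1-\sigma}F(-\tfrac\sigma2,\tfrac{N-\sigma}2;\tfrac N2+1;r^2),\qquad c>0.
$$

The last factor is positive, and it is concave because its nonconstant coefficients are negative. Hence the right side is log-concave. By (a) it equals $1$ at $r=1$, so the set where it is at least $1$ is an interval ending at $1$. Thus $H-d^{-\sigma}$ first decreases and then increases. Its endpoint values are the two numbers in the definition of $h$.

(c) The divergence theorem gives

$$
-w_t'(r)=(4\pi t)^{-N/2}e^{-d^2/4t}\int_{S^{N-1}}e^{-r(1-\theta_1)/2t}\,\theta_1\,d\theta .
$$

Integrate by parts in $\theta_1$ and substitute $v=r(1-\theta_1)/2t$. The result is

$$
c(r)\,t^{-1/2}e^{-d^2/4t}\int_0^\infty e^{-v}\big(v(1-vt/r)_+\big)^{(N-1)/2}dv .
$$

(d) Compare coefficients in (1), using $\frac{N+\sigma}2\le\frac N2+1$. □

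We also need two facts about the Gamma function. Let $\psi=\Gamma'/\Gamma$. Since $\psi'$ is convex,

$$
G(x;u,v):=\frac{\Gamma(x)\Gamma(x+u+v)}{\Gamma(x+u)\Gamma(x+v)}
=\exp\int_0^u\!\!\int_0^v\psi'(x+\xi+\eta)\,d\eta\,d\xi\ \ge\ e^{uv\,\psi'(x+\frac{u+v}2)}\tag{3}
$$

for $x,u,v>0$. For $0<c<1$, an integration by parts gives

$$
\frac{\Gamma(x+c)}{\Gamma(x)}=\frac c{\Gamma(1-c)}\int_0^1(1-y^x)\,y^{c-1}(1-y)^{-1-c}\,dy .\tag{4}
$$

In particular, the left side of (4) is concave in $x>0$.

## 3 Linear Setting

Comparisons of the following kind are the subject of [15, 16], and we claim no novelty for this section. We include a proof because we need a specific constant. The plan of slicing a polyhedral set and comparing a one-dimensional distribution with that of the ball is taken from [16]. We carry it out with the $L^1$–total variation functional studied in [1] and a monotone transport, as in Gromov's proof of the isoperimetric inequality [10].

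**Proposition 3.1.** *Let $0<p<1$, and let $E$ be a bounded polyhedral set with $|E|=|B|$. Then*

$$
P_p(E)-P_p(B)\le\frac{T_p}{N-1}\big(P(E)-P(B)\big),\qquad T_p:=\frac{2^{1-p}(M(-p)-1)}{M(p)} .
$$

*Proof.* Put $n=N-1$, and let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$. Fix a direction that is not parallel to any face of $E$, and call it $e_N$.

*Step 1: Sections.* For a finite union $A$ of bounded intervals, let

$$
\Lambda_r(A):=\min_{A'}\big(|A\triangle A'|+r\,\#A'\big).
$$

Here $A'$ ranges over such unions and $\#A'$ is the number of its components. We may assume $\partial A'\subset\partial A$. Indeed, moving an endpoint of $A'$ changes the cost affinely until it meets another endpoint of $A$ or $A'$.

Thus $\Lambda_r(A)=\int_0^rj_t(A)\,dt$, where $j_t$ is integer-valued, nonincreasing and right-continuous. Every minimizer has $\#A'\ge j_r(A)$, and $\Lambda_r(A)=|A|$ for large $r$. The triangle inequality gives $|A\setminus(A+r)|\le\Lambda_r(A)$.

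Apply this to the vertical sections $E_{x'}$, and put $\mathcal N(t)=\int j_t(E_{x'})\,dx'$. Then $\int_0^\infty\mathcal N=|E|$, and

$$
L(E):=\int_0^\infty|E\setminus(E+re_N)|\,\frac{p\,dr}{r^{1+p}}\le\int_0^\infty\mathcal N(t)\,t^{-p}\,dt .\tag{5}
$$

For the ball, (5) is an equality.

The function $\Lambda_r(x'):=\Lambda_r(E_{x'})$ is continuous and piecewise affine. Let $y_i(x')$ be the endpoints of $E_{x'}$. On each piece, $\Lambda_r$ is a constant plus a signed sum of those $y_i$ that are not endpoints of the minimizer. Writing $\nu=(\nu',\nu_N)$ for the normal, we obtain for every $c>0$

$$
\int_{\partial E}\max(c|\nu'|,|\nu_N|)=\int\sum_i\max(c|\nabla y_i|,1)\,dx'\ge2\mathcal N(r)+c\int|\nabla\Lambda_r|\,dx' .\tag{6}
$$

Because $j_t$ is integer-valued and nonincreasing, $\min(\Lambda_r,t)\le\Lambda_t$ for $t\le r$. Integrating in $x'$ shows that $t\mapsto|\{\Lambda_r>t\}|$ is majorized by $\mathcal N\chi_{(0,r)}$ in the sense of Hardy, Littlewood and Pólya. Therefore

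$$
\int_0^\infty|\{\Lambda_r>t\}|^k\,dt\ge\int_0^r\mathcal N^k\,dt\qquad(0<k<1).
$$

The coarea formula and the isoperimetric inequality in $\mathbb R^n$ now give

$$
\int|\nabla\Lambda_r|\,dx'\ge n\omega_n^{1/n}\int_0^r\mathcal N^{1-1/n}\,dt .\tag{7}
$$

When $n=1$ we let $k\downarrow0$ and read $0^0$ as $0$.

*Step 2: Comparison with the ball.* Let $R(\tau)=\sqrt{1-\tau^2}$, and write $\mathcal N(2z)=\omega_n\rho(z)^n$. For $0\le\tau<1$ define $z(\tau)$ by $\int_0^{z(\tau)}\rho^n=\int_0^\tau R^n$. Put $J=z'=(R/\rho(z))^n$ and $\xi=J^{-1}-1$. The function $R^n\xi$ is bounded, which justifies the uses of Fubini's theorem below.

Let $\Psi_\tau(\nu)=\max(\frac\tau R|\nu'|,|\nu_N|)$. Taking $r=2z(\tau)$ in (6) and (7) gives

$$
\int_{\partial E}\Psi_\tau\ge2\omega_n\Big(R^nJ^{-1}+\frac{n\tau}R\int_0^\tau R^{n-1}J^{1/n}\Big).
$$

For the ball this is an equality with $J=1$. Since $nJ^{1/n}\ge n-\xi$,

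$$
\delta_\tau:=\int_{\partial E}\Psi_\tau-\int_{\partial B}\Psi_\tau\ge2\omega_n\Big(R^n\xi-\frac\tau R\int_0^\tau R^{n-1}\xi\Big).\tag{8}
$$

The right side of (5) equals $2^{1-p}\omega_n\int_0^1R^nz(\tau)^{-p}d\tau$. Concavity and the Cauchy–Schwarz inequality give

$$
(\tau/z)^p\le1+p(\tau/z-1)\le1+\frac p\tau\int_0^\tau\xi .
$$

Consequently

$$
L(E)-L(B)\le2^{1-p}\omega_n\int_0^1\xi W,\qquad W(\tau):=\int_\tau^1pR(u)^nu^{-1-p}\,du .
$$

Define

$$
V=\tfrac1n\big(\tau^{-p}-1-WR^{-n}\big)\ge0,\qquad\varrho=V+WR^{-n}\ge0 .
$$

Differentiation gives $(RV)'=-\tau\varrho/R$, and $RV$ vanishes at $\tau=1$. Integrating (8) against $\varrho$ therefore yields $\int\varrho\,\delta_\tau\ge2\omega_n\int\xi W$. Hence

$$
L(E)-L(B)\le2^{-p}\int_0^1\varrho(\tau)\,\delta_\tau\,d\tau .\tag{9}
$$

*Step 3: Averaging.* Since $\int_0^1W=p\int_0^1R^n\tau^{-p}$,

$$
\begin{aligned}
\int_0^1\varrho\int_{\partial B}\Psi_\tau\,d\tau
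&=2\omega_n\int_0^1R^n(\varrho+nV)\\
&=\frac{2\omega_n}n\int_0^1R^n\big((N-p)\tau^{-p}-N\big)=\frac{M(-p)-1}n\,P(B).
\end{aligned}
$$

The mean of $\delta_\tau$ over all directions is $(P(E)-P(B))\fint_{\partial B}\Psi_\tau$. By (2), the mean of $L$ is $\frac12M(p)P_p$. Averaging (9) completes the proof. □

## 4 Nonlinear Setting

**Theorem 4.1.** *Let $E$ be a bounded polyhedral set with $|E|=|B|$. Then*

$$
\mathcal F(E)-\mathcal F(B)\le C_1\big(P_\alpha(E)-P_\alpha(B)\big)+C_2\big(P_\gamma(E)-P_\gamma(B)\big),
$$

*where*

$$
C_1=2^{1+\gamma}\cos\tfrac{\pi\gamma}2\;\Gamma(1-\tfrac\gamma2)\,\frac{\Gamma(\frac{1+\alpha}2)}{\Gamma(\frac{1+\sigma}2)},\qquad C_2=2qh\,e^{\pi^2\gamma\sigma/16}.
$$

*Proof.* Write $dK(t)=c_\sigma t^{-1-\sigma/2}dt$ and $\beta=(\sigma-\gamma)/2$. Define

$$
\lambda(t)=\Big(\frac{z_\gamma}{z_\sigma}\Big)^{\frac1{1-\varepsilon}}t^{-\sigma/2},\qquad
\Omega_0(t)=q\varepsilon\lambda(t)^{\varepsilon-1}=\frac{qc_\gamma}{c_\sigma}\,t^\beta,\qquad
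\Omega(t)=q\varepsilon(\lambda(t)+h)^{\varepsilon-1}.
$$

The function $\Omega$ is bounded and increasing, and $\Omega\le\Omega_0$. The difference $\Omega_0-\Omega$ is increasing, and convexity gives

$$
\Omega_0-\Omega\le(1-\varepsilon)h\,\Omega_0/\lambda .\tag{10}
$$

Put $t\circ t'=tt'/(t+t')$. The kernel $\Omega(t\circ t')$ is a completely monotone function of $1/t+1/t'$. By Bernstein's theorem it is a positive mixture of kernels $e^{-u/t}e^{-u/t'}$, so it is positive semidefinite. Finally, set

$$
k_t=\frac12\int\big(\Omega_0(t')-\Omega(t\circ t')\big)\,dK(t').
$$

The integrand is at most $\Omega_0(t')-\Omega_0(t\circ t')+(\Omega_0-\Omega)(t')$. Scaling and (10) give $0\le k_t\le C(1+t^{-\gamma/2})$.

*Step 1: A monotone function on the ball.* Let $f=|H|^{\varepsilon}\operatorname{sgn}H$, and define

$$
g_t(r)=-qf(r)+\int\Omega(t\circ t')(\chi_B-w_{t'})(r)\,dK(t')+k_t(2\chi_B(r)-1).
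$$

We claim that $g_t$ is continuous and nonincreasing on $[0,\infty)$, and that $|g_t|\le C(1+t^{-\gamma/2})$. The definition can be rewritten as

$$
g_t=q(H_B^\gamma-f)+\int\big(\Omega_0(t')-\Omega(t\circ t')\big)\big(w_{t'}-\tfrac12\big)\,dK(t').
$$

By Lemma 2.2(a), $f=\pm d^{-\gamma}+o(1)$ near $r=1$, and $H_B^\gamma-f$ extends continuously across $r=1$. This proves continuity and the bound.

For $r\ne0,1$ we have $H'(r)=\int|w_{t'}'(r)|\,dK(t')>0$. Let $\mathbb E$ denote the mean with respect to the probability measure $|w_{t'}'(r)|\,dK(t')/H'(r)$. For a half-space at distance $d$, the corresponding mean of $\Omega_0$ is

$$
\frac{q\gamma d^{-1-\gamma}}{\sigma d^{-1-\sigma}}=q\varepsilon(d^{-\sigma})^{\varepsilon-1}.
$$

By Lemma 2.2(c), the measure for the ball has a decreasing density with respect to the one for the half-space. Since $\Omega_0$ increases, Chebyshev's integral inequality gives $\mathbb E\Omega_0\le q\varepsilon(d^{-\sigma})^{\varepsilon-1}$.

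The map $y\mapsto(y^{1/(\varepsilon-1)}+h)^{\varepsilon-1}$ is increasing and concave. Jensen's inequality and Lemma 2.2(b) therefore give

$$
\mathbb E\Omega\le q\varepsilon(d^{-\sigma}+h)^{\varepsilon-1}\le q\varepsilon|H|^{\varepsilon-1}.
$$

As $\Omega(t\circ t')\le\Omega(t')$, we conclude that $g_t'\le(\mathbb E\Omega-q\varepsilon|H|^{\varepsilon-1})H'\le0$. This proves the claim.

Since $w_t$ is strictly decreasing, there is a convex $C^1$ function $\phi_t$ on $[0,1]$ with

$$
\phi_t(0)=0,\qquad\phi_t'(w_t(r))=g_t(r).
$$

We take $\phi_t'$ to be constant on $[w_t(0),1]$.

*Step 2: A pointwise inequality.* Let $\chi\in\{0,1\}$. For a measurable path $v:(0,\infty)\to[0,1]$ with $v_t-\chi=O(e^{-c/t})$, define

$$
\mathcal J_\chi(v)=\frac12\iint\Omega(t\circ t')(\chi-v_t)(\chi-v_{t'})\,dK\,dK+\int\big(k_t|\chi-v_t|+\phi_t(v_t)-\phi_t(\chi)\big)\,dK .
$$

This functional is convex, and $|\chi-v_t|=(2\chi-1)(\chi-v_t)$ is affine in $v$. Consider the path $w(r)=(w_t(r))_{t>0}$, with $r\ne1$ and $\chi=\chi_B(r)$. By the definition of $g_t$, the derivative of $\mathcal J_\chi$ at this path is

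$$
\dot v\longmapsto-qf(r)\int\dot v_t\,dK(t).\tag{11}
$$

In particular, $\frac d{dr}\mathcal J_\chi(w(r))=qfH'=\frac d{dr}|H|^q$. Both functions vanish as $r\to\infty$. Hence there is a constant $c_0$ such that

$$
\mathcal J_\chi(w(r))=|H(r)|^q+c_0\chi .\tag{12}
$$

Now fix $x\notin\partial E$, and put $\chi=\chi_E(x)$ and $v_t=e^{t\Delta}\chi_E(x)$. The function $H$ maps $[0,1)$ onto $[H(0),\infty)$ and $(1,\infty)$ onto $(-\infty,0)$. By Lemma 2.1, $H_E^\sigma\ge H(0)$ in $E$, while $H_E^\sigma<0$ outside $E$. We can therefore choose $r$ with

$$
\chi_B(r)=\chi,\qquad H(r)=H_E^\sigma(x).
$$

This means that $\int(v_t-w_t(r))\,dK=0$. So (11) vanishes in the direction $v-w(r)$, and convexity gives

$$
\mathcal J_\chi(v)\ge\mathcal J_\chi(w(r))=|H^\sigma_E(x)|^q+c_0\chi_E(x).\tag{13}
$$

*Step 3: Integration.* Integrate (13) in $x$ and subtract the integral of (12). The terms containing $\phi_t$ converge absolutely because $\alpha<1$, and by Lemma 2.1 their total contribution is nonpositive. Next,

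$$
\int|\chi_E-v_t|\,dx=2e_E(t),\qquad\int(\chi_E-v_t)(\chi_E-v_{t'})\,dx=e_E(t)+e_E(t')-e_E(t+t').
$$

Thus $\mathcal F(E)-\mathcal F(B)\le\mathcal Q(E)-\mathcal Q(B)$, where $\mathcal Q=\mathcal Q_1+\mathcal Q_2$ and

$$
\begin{aligned}
\mathcal Q_1(E)&=\frac12\iint\big[\Omega_0(t')e_E(t)+\Omega_0(t)e_E(t')-\Omega_0(t\circ t')e_E(t+t')\big]\,dK\,dK,\\
\mathcal Q_2(E)&=\frac12\iint(\Omega_0-\Omega)(t\circ t')\,e_E(t+t')\,dK\,dK .
\end{aligned}
$$

Both integrands are nonnegative, and the computations below also show that the integrals are finite.

Substituting $(t,t')=(Tu,T(1-u))$ gives

$$
\mathcal Q_1=\frac{qc_\gamma c_\sigma}{2c_\alpha}\,P_\alpha\int_0^1\frac{u^\gamma+(1-u)^\gamma-1}{(u(1-u))^{1+\gamma/2}}\,du .
$$

By analytic continuation of Euler's Beta function $\mathrm B$, the last integral is

$$
-\mathrm B(-\tfrac\gamma2,-\tfrac\gamma2)=\frac{4\,\Gamma(1-\gamma/2)^2}{\gamma\,\Gamma(1-\gamma)}.
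$$

The duplication and reflection formulas then give $\mathcal Q_1=C_1P_\alpha$.

Since $e_E\ge e_B$, (10) and the same substitution give

$$
\mathcal Q_2(E)-\mathcal Q_2(B)\le qh\,\beta\mathrm B(\beta,\beta)\Big(\frac{z_\sigma^\varepsilon}{z_\gamma}\Big)^{\frac1{1-\varepsilon}}\big(P_\gamma(E)-P_\gamma(B)\big).
$$

Here $\beta\mathrm B(\beta,\beta)=2/G(1;\beta,\beta)\le2$. Finally, $z_0=1$ and $(\log z_p)''\le\pi^2/8$ for $p\ge0$. Therefore

$$
\varepsilon\log z_\sigma-\log z_\gamma\le\frac{\pi^2}{16}\gamma\sigma(1-\varepsilon),
$$

which gives the constant $C_2$. □

## 5 Comparison of the Constants

Proposition 3.1 and Theorem 4.1 bound $\mathcal F(E)-\mathcal F(B)$ by a multiple of $P(E)-P(B)$. We must show that this multiple is smaller than the rate at which $\mathcal F$ grows with the perimeter when the ball is dilated.

**Proposition 5.1.** *For all $N\ge2$ and $s\in(0,1)$,*

$$
C_1T_\alpha+C_2T_\gamma<\frac{(N-\alpha)\mathcal F(B)}{P(B)}.
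$$

*Proof.* Decimal constants in inequalities are rounded in the safe direction.

*Step 1: A lower bound for $\mathcal F(B)$.* Put $\mu=(\alpha+\gamma)/2$, $m=M(-\alpha)$ and $c_*=2^{1+s}/M(\sigma)$. Define

$$
\begin{aligned}
Y&=\cos\tfrac{\pi\gamma}2\;G\big(1-\tfrac\gamma2;\tfrac\gamma2,\tfrac{N+\alpha}2-1\big),\\
\Theta&=\frac{q^2}{1+2\varepsilon}\,G\big(1-\gamma;\tfrac\gamma2,\tfrac\alpha2+\gamma\big)\,G\big(\tfrac{N+\sigma}2;\tfrac\gamma2,a\big).
\end{aligned}
$$

The definitions give $C_1T_\alpha=c_*Y(m-1)$.

Let $f_0=2^\gamma|1-r^2|^{-\gamma}$ and $f_1=f_0\min(1,r^{-(N-\sigma)\varepsilon})$. For every $\eta>0$, Young's inequality with $q'=q/\varepsilon$ gives

$$
\mathcal F(B)\ge q\eta\int|H|f_0-q\eta\int|H|(f_0-f_1)-\varepsilon\eta^{q'}\int f_1^{q'} .\tag{14}
$$

We compute the first integral along lines, using (2). Suppose a line cuts $B$ in a chord of length $\ell$. At distance $u$ from an endpoint, $|1-r^2|$ equals $u(\ell-u)$ inside the ball and $u(\ell+u)$ outside. Hence

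$$
\int|H|f_0=\frac{2^{1+\gamma}}{M(\sigma)}\int_{|x'|<1}\ell^{1-2\mu}dx'\,\Big[\mathrm B(a,1-\gamma)+\int_0^\infty\frac{u^{-\sigma}-(1+u)^{-\sigma}}{(u(1+u))^\gamma}\,du\Big].
$$

The $x'$-integral equals $2^{-2\mu}P(B)M(2-2\mu)$. By analytic continuation, the $u$-integral equals

$$
\mathrm B(a,2\mu-1)-\mathrm B(1-\gamma,2\mu-1)=\mathrm B(a,1-\gamma)\,\frac{\sin(\pi\sigma/2)}{\sin\pi\mu}.
$$

Using $\sin\pi\mu+\sin\frac{\pi\sigma}2=2\sin\frac{\pi\alpha}2\cos\frac{\pi\gamma}2$, duplication and reflection, we find

$$
\frac{N-\alpha}{P(B)}\,q\int|H|f_0=c_*Y\Theta m .
$$

In the other two integrals substitute $y=r^{\pm2}$, and note that $2\mu+(N-\sigma)\varepsilon=q$. Lemma 2.2(d) and (4) give

$$
\frac{N-\alpha}{P(B)}\,q\int|H|(f_0-f_1)\le c_*t_1,\qquad
\frac{N-\alpha}{P(B)}\,\varepsilon\int f_1^{q'}=c_*t_2 .
$$

We also write $C_2T_\gamma=c_*t_3$. The three quantities are

$$
\begin{aligned}
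t_1&=a2^{-a}\,\frac q{1+2\varepsilon}\Big(1-\frac\sigma N\Big)Z,&Z&:=\tfrac q2\,\mathrm B(\tfrac q2,1-\mu),\\
t_2&=\tfrac14\,2^{\sigma-a}M(\sigma)\,q\,\big(b(\tfrac N2)+b(\tfrac q2)\big),&b(y)&:=a\,\mathrm B(y,a),\\
t_3&=q\,e^{\pi^2\gamma\sigma/16}\,\frac{\mathfrak h}s\,\frac{M(-\gamma)-1}{2^\gamma M(\gamma)},&\mathfrak h&:=s\max\{M(-\sigma),2^\sigma(2-M(\sigma))\}.
\end{aligned}
$$

By (14), it suffices to find $\eta>0$ such that

$$
\eta t_1+\eta^{q'}t_2+t_3<Y\big(1+m(\eta\Theta-1)\big).\tag{15}
$$

*Step 2: Bounds valid in all dimensions.* Expand $Z=\sum_{k\ge0}\frac{(\mu)_k}{k!}\frac q{q+2k}$. For $k\ge1$ we have $\frac q{q+2k}\le\frac{2q}{(q+2)(k+1)}$, so

$$
Z\le1+\frac{2q}{q+2}\,\frac\mu{1-\mu}=1+\frac{2(1+\varepsilon)(1+2\varepsilon)}{(3+\varepsilon)(1+a+2a\varepsilon)}\,\alpha
\le\begin{cases}1+0.87\alpha,&N=2,\\1+0.7\alpha,&N\ge3.\end{cases}\tag{16}
$$

For $N=2$ the last step is $0.61-2.52a+2.09a^2+1.74a^3\ge0$, which follows from $a^3\ge0.8a^2-0.16a$. For $N\ge3$ it follows from $a\ge2\varepsilon$ and $0.1-1.1\varepsilon+5.8\varepsilon^2>0$.

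By (4), $1/b$ is concave, so $b(y)\le(1+(y-1)a)^{-1}$ for $1\le y\le2$. In particular,

$$
q\,b(\tfrac q2)=(q+2a)\,b(1+\tfrac q2)\le\frac{q+2a}{1+qa/2}.\tag{17}
$$

Log-convexity in $a$ also gives $b(y)\le y^{-a}$ for $y\ge1$.

We have $\gamma=s(1-s)/(N-s)<0.172$, and hence $\log\cos\frac{\pi\gamma}2\ge-1.25\gamma^2$. Using (3) and $\psi'(\frac54)>1.197$, we obtain

$$
Y\ge e^{-0.652\gamma^2}>0.98\quad(N=2),\qquad Y\ge e^{0.299\gamma-1.25\gamma^2}\ge1\quad(N\ge3),\tag{18}
$$

$$
\Theta\ge\frac{q^2}{1+2\varepsilon}\exp\Big(0.299\,\gamma(\alpha+2\gamma)+\tfrac12\gamma a\,\psi'(\tfrac{N+1}2)\Big).\tag{19}
$$

*Step 3: The case $N=2$.* We take $\eta=1$. Here $\varepsilon=a$ and $\sigma=(1-a)/(1+a)$. Parseval's identity gives

$$
1\le2^pM(p)=\sum_{k\ge0}\binom{p/2}k^2\le1+0.412p^2\qquad(0\le p\le1).\tag{20}
$$

By (16), (17) and (20),

$$
\begin{aligned}
2^at_1&\le a\,\frac{(1+3a)(1.87-0.87a)}{2+4a}\le a(1.1-0.4a),\\
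2^at_2&\le\tfrac14(1+0.412\sigma^2)\Big(1+a+\frac{2+6a}{2+a+a^2}\Big)\le0.73+0.29a .
\end{aligned}
$$

After clearing denominators, the right-hand inequalities become $0.33-1.14a+1.01a^2\ge0$ and

$$
(0.192-0.492a+0.344a^2)+a^2(1-1.912a+2.148a^2)+0.252a^4(1-a)\ge0 .
$$

All three quadratics have negative discriminant. Using $2^a\ge1+0.693a+0.24a^2$, we conclude that

$$
t_1+t_2\le0.865+0.17a .\tag{21}
$$

By (4), the function

$$
x\longmapsto xM(x-1)=\frac{2\,\Gamma(1+x/2)}{\sqrt\pi\,\Gamma((1+x)/2)}
$$

is concave. Its chord over $[0,1]$ gives $am\ge0.636+0.363a$, and its tangent at $0$ gives $sM(-\sigma)\le0.64+0.6s$. Also, (20) and the tangent to the concave function $s2^{-s}$ at $0.58$ give

$$
s2^\sigma(2-M(\sigma))\le4s2^{-s}-s\le0.64+0.6s .
$$

Thus $q\mathfrak h\le0.64+1.84a$. Since $M$ is convex and $M(-0.18)<1.1505$, we have $M(-\gamma)-1\le0.84\gamma$. Finally, $\gamma\sigma\le0.0902$. Therefore

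$$
t_3\le0.445(1-a)(0.64+1.84a).\tag{22}
$$

By (19) and $\psi'(\frac32)>0.934$,

$$
m(\Theta-1)\ge(0.636+0.363a)\,\frac{0.299+1.766a-1.495a^2+0.43a^3}{1+2a}\ge0.19+0.6a(1-a).
$$

The last step follows from $0.25-0.91a+0.93a^2>0$. Combining this with (18), (21) and (22), the right side of (15) exceeds the left by at least

$$
0.0164-0.116a+0.2308a^2>0 .
$$

*Step 4: The case $N\ge3$.* We take $\eta=1/\Theta$. By (18), we need

$$
\Theta^{-1}t_1+\Theta^{-q'}t_2+t_3<1.\tag{23}
$$

For the first term, use (16), (19) and $(1-\frac\sigma N)(1-\frac sN)\le(1-\frac1{2N})^2$. If $A\ge(1-\frac1{2N})^2$, then

$$
\Theta^{-1}t_1\le A\,a2^{-a}(1.7-0.7a)\le A\,(0.085+1.166a-0.749a^2).\tag{24}
$$

Indeed, $a2^{-a}(1.7-0.7a)$ has positive third derivative on $[0,1]$. It therefore lies below the quadratic that is tangent to it at $0.4$ and meets it at $1$.

The density of $|\theta_1|$ is at most

$$
\rho_N:=\frac{2\,\Gamma(N/2)}{\sqrt\pi\,\Gamma((N-1)/2)}\le\sqrt{\frac{2(N-1)}\pi}.
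$$

The sequence $\rho_N$ increases, and $M(1)=\rho_N/(N-1)$ decreases. The values of $\rho_3,\dots,\rho_8$ are $1,\frac4\pi,\frac32,\frac{16}{3\pi},\frac{15}8,\frac{32}{5\pi}$.

For the second term, (17) and $q\le1+a/2$ give $q\,b(\frac q2)\le1+2a-a^2$. Moreover,

$$
q\,b(\tfrac N2)\le1-a+\frac{2a}{N-1}.
$$

For $N=3$ this is the first bound for $b$ in Step 2. For $N\ge4$ it follows from the convexity of $a\mapsto(1+\frac a{N-1})(N/2)^{-a}$.

If $0\le l\le-\log(2M(1))$, Hölder's inequality gives $2^\sigma M(\sigma)\le e^{-l\sigma}$, and $\sigma\ge\alpha-\frac{a\alpha}{N-1}$. From (19), $\psi'(x)\ge1/x$ and $\log\frac{q^2}{1+2\varepsilon}\ge\varepsilon^2/q^2$, we obtain

$$
q'\log\Theta\ge\frac aN+0.299\alpha^2+\frac{a\alpha}{N+1}.
$$

Combine these bounds using $1+x\le e^x$. For any $l'\le\frac1{N+1}-\frac l{N-1}$,

$$
\Theta^{-q'}t_2\le\tfrac12\exp\Big(-0.299-l+\big(0.405+\tfrac1{N(N-1)}+l-l'\big)a-(0.799-l')a^2\Big)\le A' ,\tag{25}
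$$

where $A'$ is found by maximizing the quadratic.

For the third term, the density bound gives

$$
M(-p)\le\frac{\rho_N^p}{1-p},\qquad M(p)\ge\frac{\rho_N^{-p}}{1+p}\qquad(0<p<1).
$$

Consequently

$$
\mathfrak h\le\rho_N^\sigma\max\Big\{1,\,2^\sigma\Big(1-\frac{2\sigma^2}{1+\sigma}\Big)\Big\}\le1.08\rho_N^\sigma,\qquad
\frac{M(-\gamma)-1}{M(\gamma)}\le\gamma\,\frac{1+\gamma}{1-\gamma}\,\rho_N^{2\gamma}(1+\log\rho_N).
$$

For $N\ge3$ we have $N\gamma\le0.304$, $N\gamma\sigma\le0.168$ and $2^{-\gamma}\frac{1+\gamma}{1-\gamma}\le e^{1.314\gamma}$. Hence

$$
t_3\le A''\alpha\,q\rho_N^{-a}\le A''(1-a)(1+ka),\tag{26}
$$

provided that

$$
A''\ge1.08\,\frac{\rho_N(1+\log\rho_N)}N\exp\frac{0.504+0.304\log\rho_N}N,\qquad k\ge\frac{e^{1/(N-1)}}{\rho_N}-1 .
$$

For $N\ge8$ we replace $\rho_N$ by $\sqrt{2(N-1)/\pi}$ in the condition on $A''$. The resulting expression decreases with $N$.

The following constants are admissible. The last row bounds the maximum of the quadratic in $a$ obtained by adding (24), (25) and (26).

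| | $N=3$ | $N=4$ | $5\le N\le7$ | $N\ge8$ |
|---|---|---|---|---|
| $A$ | $25/36$ | $49/64$ | $169/196$ | $1$ |
| $l$ | $0$ | $0.16$ | $0.287$ | $0.54$ |
| $l'$ | $0.25$ | $0.146$ | $0.077$ | $0$ |
| $A'$ | $0.389$ | $0.349$ | $0.325$ | $0.289$ |
| $A''$ | $0.426$ | $0.494$ | $0.523$ | $0.546$ |
| $k$ | $0.5$ | $0.1$ | $-0.14$ | $-0.43$ |
| maximum | $0.996$ | $0.989$ | $0.995$ | $0.993$ |

This proves (23). □

## 6 Sharp Inequalities and Extremals

*Proof of Theorem 1.3.* Let $\kappa<1$ be the ratio of the left side to the right side in Proposition 5.1. Since $N-\alpha=(N-1)q$, Theorem 4.1 and Proposition 3.1 give

$$
\mathcal F(E)-\mathcal F(B)\le\kappa q\,\mathcal F(B)\,\frac{P(E)-P(B)}{P(B)}
$$

for bounded polyhedral sets of volume $|B|$.

A general $E$ is an $L^1$ and almost everywhere limit of such sets, with converging perimeters [8, Chapter 13]. For fixed $x$, the integrand in (2) has one sign. Fatou's lemma therefore passes the inequality to the limit. □

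*Proof of Theorem 1.2.* For $\delta>0$ we have $1+\kappa q\delta<(1+\delta)^q$. Theorem 1.3, the classical isoperimetric theorem and scaling show that

$$
\|(-\Delta)^{\sigma/2}\chi_E\|_{L^q}\le S_{N,s}P(E)\qquad(0<|E|<\infty),\tag{27}
$$

with equality only when $E$ is a ball up to a null set.

Let $v=I_\sigma u$, and put $v_t=\chi_{\{v>t\}}$ for $t>0$ and $v_t=-\chi_{\{v<t\}}$ for $t<0$. These level sets have finite measure. We have $v=\int v_t\,dt$, and the classical coarea formula gives

$$
\int|Dv_t|(\mathbb R^N)\,dt=|D^su|(\mathbb R^N).
$$

By (27), $\tilde u=\int(-\Delta)^{\sigma/2}v_t\,dt$ converges as a Bochner integral in $L^q$. The operator $I_\sigma:L^q\to L^{N/(N-1)}$ is bounded and injective, and $I_\sigma\tilde u=v$. Hence $\tilde u=u$, and

$$
\|u\|_{L^q}\le\int\|(-\Delta)^{\sigma/2}v_t\|_{L^q}\,dt\le S_{N,s}|D^su|(\mathbb R^N).
$$

Suppose that equality holds and $u\ne0$. By strict convexity of $L^q$, almost every $(-\Delta)^{\sigma/2}v_t$ is a nonnegative multiple of $u$. By the equality case of (27), almost every nonzero $v_t$ is plus or minus the characteristic function of a ball. So $u$ has the stated form. Conversely, these functions give equality because $D^sU_s=D\chi_B$.

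Finally, $U_s\in L^1\cap L^q$. Its mollifications belong to $W^{1,1}\cap L^q$, converge to it in $L^q$, and have fractional gradients of $L^1$ norm at most $P(B)$. The space $C_c^\infty$ is dense in $W^{1,1}\cap L^q$, and $D^s:W^{1,1}\to L^1$ is bounded [2]. Hence $S_{N,s}$ is best possible on $C_c^\infty$. □

*Proof of Corollary 1.4.* By Theorem 1.2, the functional $D^su\mapsto-\int fu$ has norm at most $S_{N,s}\|f\|_{L^{N/s}}$ on the subspace $\{D^su:u\in C_c^\infty\}$ of $L^1(\mathbb R^N;\mathbb R^N)$. The Hahn–Banach theorem provides $X$. A smaller constant, applied with $f=|u|^{q-2}u$, would improve Theorem 1.2 on $C_c^\infty$. □
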